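# Complete elimination of information leakage at the capacity of a lossy quantum channel

Claude

*Autonomous unpublished manuscript*

## Abstract

Squeezed states can make a receiver's data exactly independent of an eavesdropper in a purely lossy channel, but at no more than half of the secret-key capacity. Here we show that exact independence costs no rate. For every transmittance and every input energy, we construct protocols in which the Holevo information between the receiver and the eavesdropper is exactly zero at finite length, while the rate approaches the capacity. Without an energy limit this rate is $-\log_2(1-\eta)$, twice that of the squeezed-state scheme. The sender uses a quantum memory, a mixture of coherent states and a vanishing fraction of single photons, and needs neither feedback nor a pre-shared key. We also prove that no Gaussian protocol without leakage exceeds half of the unconstrained capacity, and that thermal noise rules out exact elimination for all protocols.

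## Introduction

When light is lost between a sender, Alice, and a receiver, Bob, it must be assumed to reach an eavesdropper, Eve. Quantum key distribution normally removes the resulting correlations by privacy amplification [1]. In a purely lossy channel of transmittance $\eta$, this approach attains the secret-key capacity $-\log_2(1-\eta)$ [2,3]. Eve's information about the key then becomes small, but it does not vanish at any finite length.

Jacobsen et al. [4] showed that the leakage can be made exactly zero. They modulate a squeezed quadrature until its total variance equals that of the vacuum, and obtain a rate that tends to $-\frac12\log_2(1-\eta)$ for strong squeezing. The scheme has since been symmetrized by heralding [5] and by phase-conjugated twin beams [6], and studied in fading channels [7]. These variants are Gaussian and remain within half of the capacity. Kochman, Wang and Wornell [8] noted that photon counting on a Poissonian source also decouples Eve exactly, though again below capacity. Iterative entanglement purification [9] removes Eve by another route, which requires repeated communication between the parties. To our knowledge, it has remained open how much rate must be given up if Bob's data are to be independent of Eve from the moment he obtains them.

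In this paper we show that none has to be given up. We first choose a measurement for Bob whose statistics are almost the same for all coherent states that Alice might send. We then cancel the remaining dependence with a rarely used correction, which Alice sends on single photons. If Bob detects all the photons of a correction, he is certain that Eve holds none of them, and this makes the cancellation exact.

Three ingredients come from earlier work. The target rate is the reverse coherent information [2]. The measurement is chosen by a concentration argument of the kind used in Ref. [10]. Completing an approximate distribution to an exact one with a rare remainder is the mixture decomposition known from exact common information [11,12]. The new step is to deliver this remainder through the lossy channel itself, hidden from Eve, without feedback and at no cost in rate.

## Results

We model the channel as a beam splitter of known transmittance $0<\eta<1$ with vacuum in its second port. Eve's system $E$ consists of all reflected modes. Alice keeps a system $A$ and sends $k$ modes containing on average at most $kN$ photons, where $N>0$. Bob makes a measurement, possibly using private randomness, with outcome $Y$. The parties share no prior randomness and have not yet communicated publicly.

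With reverse reconciliation, many repetitions of such a protocol give a key at the rate [1]

$$R=\frac1k\,[\,I(A{:}Y)-\chi_{EB}\,],\qquad \chi_{EB}=I(E{:}Y). \tag{1}$$

Here $I$ is the quantum mutual information, and logarithms are to base 2. If $A$ is classical, $I(A{:}Y)$ is the Shannon information used in Ref. [4]. We also allow $A$ to be a quantum memory.

A protocol is *leakage-free* if $\chi_{EB}=0$, that is, if the state of $Y$ and $E$ is exactly a product. Let $Z(\eta,N)$ be the supremum of $R$ over all leakage-free protocols. Our main result is that, for all $\eta$ and $N$,

$$Z(\eta,N)=g(N)-g\big((1-\eta)N\big),\qquad \sup_N Z(\eta,N)=-\log(1-\eta), \tag{2}$$

where $g(x)=(x+1)\log(x+1)-x\log x$. Moreover, this rate is approached by protocols in which $Y$ is an exactly uniform bit string.

The upper bound follows from known results. The secret-key capacity of the channel, even with unlimited two-way communication, is $-\log(1-\eta)$ [3]. Under the mean photon constraint it is $g(N)-g((1-\eta)N)$ [13]. Since (1) is an achievable key rate, it cannot exceed these values. (For continuous $Y$ or infinite-dimensional $A$, apply this to finite coarse-grainings and truncations. They remain leakage-free, and their information approaches $I(A{:}Y)$.) Our task is therefore to prove achievability.

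The usual capacity-achieving input, half of a two-mode squeezed vacuum, cannot serve this purpose. It is a mixture of coherent states with a Gaussian weight $G(\alpha)>0$. An event of probability $p$, described by an operator $F$ at Bob's station, leaves Eve with the unnormalized state

$$\int d^{2k}\alpha\;G(\alpha)\,\langle\sqrt\eta\,\alpha|F|\sqrt\eta\,\alpha\rangle\;|\sqrt{1-\eta}\,\alpha\rangle\langle\sqrt{1-\eta}\,\alpha| .$$

An operator determines its integrable coherent-state weight uniquely. Independence thus requires $\langle\beta|F|\beta\rangle=p$ for all $\beta$, which forces $F=p\,\mathbb 1$. With this input, no measurement or hashing gives Bob data that are both informative and exactly secret.

### Suppression of information leakage

Fix $0<\delta<1$. We use an alphabet of $q=2^b$ distinct amplitudes $\alpha_x$ with probabilities $p_x$, and write

$$\rho=\sum_x p_x|\alpha_x\rangle\langle\alpha_x|,\qquad \rho_E=\sum_x p_x|\sqrt{1-\eta}\,\alpha_x\rangle\langle\sqrt{1-\eta}\,\alpha_x| .$$

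As shown in Methods, the alphabet can be chosen so that its mean photon number is strictly below $N$ and

$$S(\rho)-S(\rho_E)\ge g(N)-g\big((1-\eta)N\big)-\delta , \tag{3}$$

where $S$ is the von Neumann entropy. Alice prepares the purification $|\phi\rangle=\sum_x\sqrt{p_x}\,|x\rangle|\alpha_x\rangle$ and keeps the label register.

Consider a block of $n$ modes with label $w=(x_1,\dots,x_n)$. The corresponding coherent states $|\beta_w\rangle$ at Bob's station span a space of dimension $D=2^{bn}$. Define

$$r=2^{\lceil\delta n\rceil},\qquad M=D/r,\qquad \varepsilon=2^{-\delta n/3}.$$

For all large $n$, this space has a decomposition into $M$ orthogonal projectors $\Pi_y$ of rank $r$ such that

$$P(y|w):=\langle\beta_w|\Pi_y|\beta_w\rangle\le\frac{1+\varepsilon}{M}\qquad\text{for all }y\text{ and }w. \tag{4}$$

The proof is in Methods. Bob measures each block with these projectors.

Although the outcome barely depends on $w$, it is well correlated with Alice's quantum register. Let $\sigma$ be the state of one block after the measurement. Given $y$, the state of Alice, Bob and Eve is pure, and Bob's part has rank at most $r$. Hence $S(A|y)=S(BE|y)\le S(E|y)+\log r$. Averaging over $y$ and using concavity of the entropy gives

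$$I(A{:}Y)_\sigma\ge n\,[S(\rho)-S(\rho_E)]-\log r . \tag{5}$$

This is nearly the desired rate, but the leakage is not yet exactly zero.

### Exact cancellation of the residual leakage

By (4), the function

$$Q(y|w)=\frac1\varepsilon\Big[\frac1M-(1-\varepsilon)P(y|w)\Big] \tag{6}$$

is nonnegative, and it sums to one over $y$. If Bob replaced his outcome with probability $\varepsilon$ by a sample from $Q(\cdot|w)$, the result would be exactly uniform for every $w$. He does not know $w$, so the sample must come from Alice. Sending one for each block would cost too many modes, so we let a single message serve

$$d=\lfloor 2^{\delta n/6}\rfloor$$

blocks, with labels $\mathbf w=(w_1,\dots,w_d)$.

We call this message a *hint*. Given $\mathbf w$, a hint $h$ is either null or a pair $(j,z)$ with $1\le j\le d$, and has the distribution

$$\Pr(\text{null})=(1-\varepsilon)^d,\qquad \Pr(j,z)=\varepsilon(1-\varepsilon)^{j-1}Q(z|w_j). \tag{7}$$

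Bob applies it as follows.

- If $h$ is null, he outputs his $d$ measured outcomes.
- If $h=(j,z)$, he keeps the first $j-1$ outcomes, replaces the $j$th by $z$, and replaces all later ones by fresh uniform values.

To find the probability of an output $(y_1,\dots,y_d)$ for fixed $\mathbf w$, define

$$T_j=(1-\varepsilon)^j\,M^{-(d-j)}\prod_{i\le j}P(y_i|w_i).$$

The null hint contributes $T_d$. By (6), the hints with position $j$ contribute

$$\varepsilon(1-\varepsilon)^{j-1}\Big[\prod_{i<j}P(y_i|w_i)\Big]Q(y_j|w_j)\,M^{-(d-j)}=T_{j-1}-T_j .$$

The sum telescopes, and we arrive at

$$\Pr(y_1,\dots,y_d\,|\,\mathbf w)=T_0=M^{-d}\qquad\text{for every }\mathbf w. \tag{8}$$

This identity averages over the hint. It provides secrecy only if Eve knows nothing about the hint beyond what $\mathbf w$ implies.

### Protocol with no information leakage

A hint has $1+dM$ possible values. For large $n$ we have $d\ge 2^{\delta n/12}\ge2$, so it can be written with

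$$t=\lceil 12b/\delta\rceil+2$$

digits in base $d$. The essential point is that $t$ does not grow with $n$. Each digit is sent as a single photon in one of $d$ modes, so a complete hint arrives with the constant probability $\eta^t$. Alice sends $L=\lceil\sqrt n\,\rceil$ hints.

1. Alice prepares $nd$ copies of $|\phi\rangle$, arranged in $d$ blocks. The label registers form her system $A$.
2. She draws $L$ hints separately according to (7). For each one she first decides whether it is null and, if not, draws its position $j$. These choices do not involve $\mathbf w$. Only when a position $j$ is drawn does she measure the label of block $j$ and sample $z$ from $Q(\cdot|w_j)$.
3. She sends the $nd$ signal modes and the $Ltd$ hint modes, so that $k=d(n+Lt)$.
4. Bob measures each block with $\{\Pi_y\}$ and counts photons in the hint modes. He applies the first hint whose $t$ photons all arrived. If there is none, he outputs a uniformly random string. The output is $Y$.

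#### Holevo information

Measuring Alice's remaining labels would not change the state of the transmitted modes. We may therefore compute the state of $Y$ and $E$ as if $\mathbf w$ were classical, with the hints $h_1,\dots,h_L$ independent given $\mathbf w$.

For fixed $\mathbf w$, the signal modes leave the beam splitter as a product of coherent states. Bob's block outcomes then follow $P(y|w)$, and they do not affect Eve's modes. A photon carrying the digit $a$ leaves in the state

$$\sqrt\eta\,|a\rangle_B|\mathrm{vac}\rangle_E+\sqrt{1-\eta}\,|\mathrm{vac}\rangle_B|a\rangle_E .$$

Bob's counting produces a pattern $c$ of arrivals and losses that is independent of $\mathbf w$ and of the hints. Eve's state is determined by $\mathbf w$, $c$ and the digits of the lost photons.

If $c$ contains no complete hint, $Y$ is uniform and independent of everything else. Otherwise, let $l$ be the first complete hint, an index that depends only on $c$. Eve has vacuum in all modes of this hint, so her state is a function of

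$$V=\big(\mathbf w,\;c,\;(h_{l'})_{l'\ne l}\big).$$

Given $V$, the hint $h_l$ still has the distribution (7) and is independent of the block outcomes. By (8), $Y$ is uniform given $V$. Averaging over $V$, we find that the joint state is

$$\omega_{YE}=\frac{\mathbb 1_Y}{M^d}\otimes\omega_E . \tag{9}$$

Thus $\chi_{EB}=0$ exactly, for every $n$ large enough for the construction.

#### Mutual information

Call a run *successful* if all hints are null and at least one of them arrives completely. The probability $\kappa$ of an unsuccessful run satisfies

$$\kappa\le Ld\varepsilon+(1-\eta^t)^L\le L\,2^{-\delta n/6}+(1-\eta^t)^L ,$$

which tends to zero as $n\to\infty$. Success is independent of the signal modes. In a successful run Alice measures no label and Bob changes no outcome, so $A$ and $Y$ are in the state $\sigma^{\otimes d}$.

Conditioning on the success flag lowers a conditional entropy by at most one bit. Therefore

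$$S(Y|A)\le 1+(1-\kappa)\,d\,S(Y|A)_\sigma+\kappa\,d\log M .$$

Since $S(Y)=d\log M$ by (9), and $\log M\ge S(Y)_\sigma$, it follows that

$$I(A{:}Y)\ge(1-\kappa)\,d\,I(A{:}Y)_\sigma-1 .$$

We now divide by $k=d(n+Lt)$ and note that $Lt/n\to0$. Equations (3) and (5) give

$$\liminf_{n\to\infty}R\ge g(N)-g\big((1-\eta)N\big)-2\delta .$$

The hints add only $Lt$ photons in total, so the energy constraint holds for large $n$. As $\delta$ is arbitrary, this proves (2).

#### Key generation

Exact secrecy survives error correction. After $s$ runs, Bob holds a uniform bit string that is independent of Eve. He applies a fixed invertible linear map over $\mathbb F_2$ and splits the result into a public message $C$ of $\lceil s[S(Y|A)+\delta]\rceil$ bits and a key $K$.

For a uniformly random invertible map, $C$ is a two-universal hash of the string. At any rate above $S(Y|A)$, such a hash lets Alice recover the string from her quantum side information with an error that vanishes as $s\to\infty$ [14]. Some fixed map therefore does the same.

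The pair $(C,K)$ is uniform and independent of $E$. Hence $K$ is exactly uniform and exactly independent of $(C,E)$, and its length is at least $s[I(A{:}Y)-\delta]-1$. The capacity is thus attained with perfect secrecy and a single public message from Bob to Alice.

### Limits of Gaussian protocols and noisy channels

Alice's memory alone does not explain the gain over Ref. [4]. Suppose that the transmitted $k$-mode state and Bob's measurement are both Gaussian. We prove in Methods that, for any quantum system $A$,

$$\chi_{EB}=0\quad\Longrightarrow\quad R\le-\tfrac12\log(1-\eta). \tag{10}$$

The scheme of Ref. [4] is therefore optimal among Gaussian protocols, and non-Gaussian elements are necessary to pass it.

The Poissonian scheme [8] is non-Gaussian, but it also falls short of (2). Its rate is $H(N)-H((1-\eta)N)$, where $H(\lambda)$ is the entropy of a Poisson variable $m$ of mean $\lambda$. Jensen's inequality gives

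$$H'(\lambda)=\mathbb E\log\frac{m+1}{\lambda}<\log\Big(1+\frac1\lambda\Big)=g'(\lambda),$$

so this rate is strictly below (2) for all $\eta$ and $N$. It tends to $-\frac12\log(1-\eta)$ as $N\to\infty$.

Finally, suppose that the second port of the beam splitter carries a thermal state of mean photon number $\bar n>0$, whose purification Eve holds. For every number of modes, every input and every measurement, we prove in Methods that

$$\chi_{EB}=0\quad\Longrightarrow\quad I(A{:}Y)=0 . \tag{11}$$

Ref. [4] found that untrusted noise prevents complete elimination in the squeezed-state scheme. Equation (11) shows that for thermal noise no other scheme can restore it.

## Discussion

We have determined the largest rate at which information leakage can be completely eliminated in a purely lossy channel. It equals the secret-key capacity at every transmittance and energy, and without an energy limit it is twice the best Gaussian rate. The approximate part of the construction gives up only about $\delta$ bits per mode through the rank of Bob's projectors. The step from approximate to exact secrecy costs a vanishing fraction of the modes.

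This is a result about what is possible in principle. Alice needs a quantum memory, both parties make collective measurements, and the number of modes is exponential in $n$. The correction (6) depends on the exact value of $\eta$, whereas the squeezed-state condition does not. As in the zero-leakage result of Ref. [4], the channel is taken to be purely lossy. Secrecy is exact at finite length, while the probability that the two keys disagree vanishes only asymptotically.

We leave open whether the capacity can be reached without leakage by a prepare-and-measure protocol, in which Alice keeps only classical data. It would also be useful to replace the random projectors by a measurement with an efficient implementation.

## Methods

### Choice of the alphabet

Choose $N'<N$ such that $g(N')-g((1-\eta)N')$ is within $\delta/2$ of its value at $N$. The thermal state of mean photon number $N'$ is a Gaussian mixture of coherent states $|\alpha\rangle$. Round the real and imaginary parts of $\alpha$ towards zero on a finite grid, and let the grid become finer and wider.

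By dominated convergence, the resulting finite mixtures $\rho$ converge to the thermal state in trace norm. Lower semicontinuity of the entropy [15] gives $\liminf S(\rho)\ge g(N')$. Rounding never increases $|\alpha|$, so $\rho$ has mean photon number at most $N'$. Thermal states maximize entropy at given energy, so $S(\rho_E)\le g((1-\eta)N')$. A sufficiently fine and wide grid therefore satisfies (3). Adding amplitudes of probability zero makes $q$ a power of two with $b\ge1$.

### Existence of the measurement

Rotate a fixed decomposition into rank-$r$ projectors by a Haar-random unitary. For fixed $y$ and $w$, the variable $X=P(y|w)$ has a beta distribution with parameters $r$ and $D-r$. Its moments obey

$$\mathbb E X^j=\prod_{i=0}^{j-1}\frac{r+i}{D+i}\le D^{-j}\prod_{i=0}^{j-1}(r+i).$$

Summing the exponential series gives $\mathbb E\,e^{\theta DX}\le(1-\theta)^{-r}$ for $0<\theta<1$. Markov's inequality with $\theta=\varepsilon/(1+\varepsilon)$ yields

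$$\Pr\big[X>(1+\varepsilon)/M\big]\le e^{-r[\varepsilon-\ln(1+\varepsilon)]}\le e^{-r\varepsilon^2/4}.$$

There are at most $4^{bn}$ pairs $(y,w)$, and $r\varepsilon^2\ge2^{\delta n/3}$. For large $n$ the union bound is below one, so some rotation satisfies (4). The measurement may be completed arbitrarily outside the span of the $|\beta_w\rangle$, which is never occupied.

### Bound for Gaussian protocols

Let $\mathbf r$ be the vector of quadratures, normalized so that the vacuum has covariance matrix $\mathbb 1$. Let $\Omega$ be the symplectic form and $\gamma$ the covariance matrix of the input. Mean values play no role.

A Gaussian measurement has the form $Y=\Lambda^T\mathbf r_B+\xi$, where $\xi$ consists of quadratures of an independent ancilla. The covariance of $Y$ with Eve's quadratures is $\pm\sqrt{\eta(1-\eta)}\,\Lambda^T(\gamma-\mathbb 1)$. Zero leakage therefore requires $\gamma v=v$ for all $v$ in the range $U$ of $\Lambda$.

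Choose an orthonormal basis of $U$ that brings the restriction of $\Omega$ to normal form. The basis consists of pairs with symplectic products $c_j\in(0,1]$, together with unpaired vectors. On $U$, both the input and the vacuum port have covariance $\mathbb 1$. Each is thus a product of the following factors:

- for each unpaired vector, a classical Gaussian variable of unit variance;
- for each pair, after rescaling by $c_j^{-1/2}$, a thermal mode of variance $\nu_j=1/c_j$.

The beam splitter acts separately on these factors, and $Y$ is obtained by processing their outputs. By data processing, $I(A{:}Y)$ is at most the sum of their mutual informations when Alice holds a copy of each classical input and a purification of each thermal input.

A classical factor contributes $-\frac12\log(1-\eta)$. For a thermal factor, the joint state of Alice and Bob has local variances $\nu$ and correlations $\pm\sqrt{\eta(\nu^2-1)}$. Both of its symplectic eigenvalues equal $\nu'$, where

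$$\nu'^2-1=(1-\eta)(\nu^2-1).$$

Its contribution is $2[f(\nu)-f(\nu')]$ with $f(\nu)=g((\nu-1)/2)$, and this vanishes for $\nu=1$. For $\nu>1$, set $u=\nu^2-1$. In natural units,

$$u\frac{df}{du}=\frac{\nu^2-1}{2\nu}\operatorname{artanh}\frac1\nu\le\frac12 ,$$

because $\operatorname{artanh}x\le x/(1-x^2)$ for $0\le x<1$. Integrating from $(1-\eta)u$ to $u$ bounds the contribution of a pair by $-\log(1-\eta)$.

Let $U'$ be spanned by the unpaired vectors and the pairs with $c_j<1$. We have shown that $I(A{:}Y)\le-\frac12\dim U'\,\log(1-\eta)$. The compression of $\Omega$ to $U'$ has norm below one, while $\Omega$ is orthogonal. Hence $U'\cap\Omega U'=\{0\}$. Both subspaces lie in $\mathbb R^{2k}$, so $\dim U'\le k$, which proves (10).

### Impossibility under thermal noise

Let $W$ be the isometry from the $k$ input modes to Bob and Eve. Projecting Eve's purifying modes onto a coherent state prepares a coherent state $|\zeta\rangle$ in the second port. Since $\bar n>0$, every $\zeta$ can be obtained in this way.

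The beam splitter converts this displacement into displacements $\sqrt{1-\eta}\,\zeta$ of Bob's modes and $\sqrt\eta\,\zeta$ of the reflected modes. Project the latter onto $|\sqrt\eta\,\zeta\rangle$. It follows that for each $\mu\in\mathbb C^k$ there is a vector $|e_\mu\rangle$ in Eve's space such that

$$\langle e_\mu|W=\hat D(\mu)\,\eta^{\hat n/2},$$

where $\hat D$ is the displacement operator and $\hat n$ is the total photon number.

Let $\varrho$ be the input state, and let $F$ describe an event of probability $p$ at Bob's station. Zero leakage means $\mathrm{Tr}_B[(F-p)W\varrho W^\dagger]=0$. Taking matrix elements between $|e_\mu\rangle$ and $|e_{\mu'}\rangle$ gives

$$\mathrm{Tr}\big[(F-p)\,\hat D(\mu)\,\tau\,\hat D(\mu')^\dagger\big]=0,\qquad \tau=\eta^{\hat n/2}\varrho\,\eta^{\hat n/2}\neq0 .$$

Identify the Hilbert–Schmidt operators with $\mathcal H\otimes\overline{\mathcal H}$. The closed span of the operators $\hat D(\mu)\sqrt\tau$ is invariant under all $\hat D\otimes\mathbb 1$. Displacements act irreducibly on $\mathcal H$, so this span is $\mathcal H\otimes\mathcal K$ for some nonzero subspace $\mathcal K$. The last equation says that $(F-p)\otimes\mathbb 1$ has vanishing matrix elements on this span. Thus $F=p\,\mathbb 1$ for every event, and $Y$ is independent of $A$. This proves (11).
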